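\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\pp}{\mathrm{P}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Wc}{\mathcal{W}_v^w}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title[Vertical and conical square functions]{A short proof of the comparison between vertical and conical square functions of an elliptic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

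\begin{document}

\begin{abstract}
Prisuelos-Arribas compared, in weighted Lebesgue spaces, the vertical and conical square functions built from the heat and Poisson semigroups of a degenerate elliptic operator and from their gradients. We prove her eight inequalities by one short argument. A mean value formula puts the Poisson semigroup on the same footing as the heat semigroup, and the Fefferman--Stein maximal inequality replaces the change of angle estimates. Six of the eight ranges become larger. In particular, each conical square function is controlled by the corresponding vertical one for every $0<p<\infty$ and every $A_\infty$ weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Square functions are a basic part of the $L^p$ theory of divergence form operators $L=-\operatorname{div}(A\nabla)$ with bounded complex coefficients. The vertical ones were treated by P.~Auscher in \cite{Au}, and the conical ones by P.~Auscher, S.~Hofmann, and J.M.~Martell in \cite{AHM}. For the degenerate operators
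\[
L_wf=-w^{-1}\operatorname{div}(wA\nabla f),\qquad w\in A_2,
\]
the corresponding theories are due to D.~Cruz-Uribe, J.M.~Martell, and C.~Rios \cite{CMR}, and to L.~Chen, J.M.~Martell, and C.~Prisuelos-Arribas \cite{CMPA}.

For an arbitrary function on the upper half-space, the vertical square function controls the conical one in $L^p$ when $p\ge2$, the opposite holds when $p\le 2$, and neither range can be enlarged \cite[Proposition 2.1]{AHM}. Prisuelos-Arribas \cite[Theorems 3.1 and 3.2]{PA} showed that both inequalities extend past $p=2$ for the functions produced by the heat and Poisson semigroups of $L_w$. Her proof extrapolates from weighted $L^2$ estimates and uses two change of angle results. The Poisson semigroup needs a separate and longer argument, in which the subordination integral is split and its slowly decaying tail is balanced against a quantitative change of angle.

Our purpose is to give a simpler proof of these two theorems. We state the general result in Theorem \ref{thm:main}. When $w\equiv1$ it reads as follows; the notation is explained in Section \ref{sec:prelim}.

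\begin{theorem}\label{thm:intro}
Let $f\in L^2(\R^n)$, $v\in A_\infty$, $m\in\N$, and $K\in\N_0$. For the heat semigroup $(\X=\hh)$ and for the Poisson semigroup $(\X=\pp)$ the following hold.
\begin{enumerate}
\item[$(a)$] $\|\Sc_{m,\X}f\|_{L^p(v)}\lesssim\|\mathsf s_{m,\X}f\|_{L^p(v)}$ and $\|\mathrm G_{K,\X}f\|_{L^p(v)}\lesssim\|\mathsf g_{K,\X}f\|_{L^p(v)}$ for all $0<p<\infty$.
\item[$(b)$] $\|\mathsf s_{m,\X}f\|_{L^p(v)}\lesssim\|\Sc_{m,\X}f\|_{L^p(v)}$ if $0<p<p_+(L)$ and $v\in RH_{(p_+(L)/p)'}$.
\item[$(c)$] $\|\mathsf g_{K,\X}f\|_{L^p(v)}\lesssim\|\mathrm G_{K,\X}f\|_{L^p(v)}$ if $0<p<q_+(L)$ and $v\in RH_{(q_+(L)/p)'}$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{PA}, where $(a)$ requires $p>p_-(L)$ and $v\in A_{p/p_-(L)}$.

The first simplification is to recover a Poisson extension $u_t=e^{-t\sqrt{L_w}}f$ from its values on \emph{both} sides of the level $t$:
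\[
u_t=\frac{1}{\cosh(\frac t2\sqrt{L_w})}\,\frac{u_{t/2}+u_{3t/2}}{2}.
\]
The operator on the right is an average of the heat semigroup against a measure with finite moments of all orders. There is no tail to balance, and from this point on the two semigroups need not be distinguished. The second simplification is a pointwise estimate, Proposition \ref{prop:key}, which bounds local $L^q$ averages, for some $q>2$, by $L^\varepsilon$ averages with $\varepsilon$ as small as we wish. Both directions of the comparison follow from it by the Fefferman--Stein inequality. No change of angle formula is needed, and the exponents $p_-(L_w)$ and $q_-(L_w)$ play no role.

Apart from standard facts on weights and semigroups, we use the Fefferman--Stein inequality, the weighted Poincar\'e inequality, and the off-diagonal estimates of \cite{CMR} for the heat semigroup and its gradient. Nothing is quoted from \cite{PA} in the proof.

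Several of our tools have a history. The measure in Lemma \ref{lem:mean} is the classical law of the exit time of Brownian motion from an interval; see \cite{BPY}. Lowering the exponent in a mean value inequality is a device found in \cite{FS72}, and our version with a Peetre type maximal function follows \cite{Pe,ST}. See \cite[Appendix B]{BCF} for reverse H\"older inequalities, and \cite{BBD} for this method applied to self-adjoint operators with Gaussian bounds. Lemma \ref{lem:smooth} combines the conservation property with Poincar\'e's inequality as in \cite{ACDH,Au}, and a related estimate is used in \cite{PA}. Lemma \ref{lem:dual} adapts the duality argument of \cite[Proposition 2.1]{AHM} and is close to lemmas in \cite{GK,CMN}.

Section \ref{sec:prelim} collects the definitions and the quoted results, and Section \ref{sec:main} states the theorem. The auxiliary estimates are proved in Section \ref{sec:aux} and combined in Section \ref{sec:proof}. Section \ref{sec:unw} records the consequence for Lebesgue measure.

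\section{Preliminaries}\label{sec:prelim}

We fix $n\ge2$ and $w\in A_2(\R^n)$, and write $dw=w\,dx$ and $\N_0=\N\cup\{0\}$. For a ball $B$ and $0<q<\infty$ we set
\[
h_B=\frac1{w(B)}\int_Bh\,dw,\qquad \av{h}{q,B}=\big((|h|^q)_B\big)^{1/q}.
\]
For a function $F$ on $\R^{n+1}_+=\R^n\times(0,\infty)$ we write $F_t=F(\cdot,t)$.

\subsection{Muckenhoupt weights}
The measure $dw$ is doubling: $w(\lambda B)\le[w]_{A_2}\lambda^{2n}w(B)$ for $\lambda\ge1$. Hence $w(B(x,t))\approx w(B(y,t))$ when $|x-y|<t$, and Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int_{\R^n}|h|\,dw\approx\int_{\R^n}\av{h}{1,B(x,t)}\,dw(x),\qquad t>0.
\end{equation}
By \cite{FKS}, every $h$ in the weighted Sobolev space $H^1(w)$ satisfies, on balls $B$ of radius $r$,
\begin{equation}\label{eq:poincare}
\av{h-h_B}{2,B}\lesssim r\,\av{\nabla h}{2,B}.
\end{equation}

Let $1<a<\infty$. A weight $v$ belongs to $A_a(w)$ if $v_B\big((v^{1-a'})_B\big)^{a-1}\lesssim1$, and to $RH_a(w)$ if $\av{v}{a,B}\lesssim v_B$, uniformly over balls. The classes $A_a(w)$ increase with $a$ and the classes $RH_a(w)$ decrease. Both families have the same union $A_\infty(w)$, and each $v\in RH_a(w)$ lies in $RH_{a+\delta}(w)$ for some $\delta>0$. For $0\le p_0<q_0\le\infty$ put
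\[
\Wc(p_0,q_0)=\big\{p\in(p_0,q_0):\ v\in A_{p/p_0}(w)\cap RH_{(q_0/p)'}(w)\big\},
\]
where the first condition is dropped if $p_0=0$ and the second if $q_0=\infty$.

For measurable $F$ on $\R^{n+1}_+$ and positive finite $p,r,s$, define
\begin{gather*}
\|F\|_{p,r,v}=\bigg(\int_{\R^n}\Big(\int_0^\infty|F(x,t)|^r\frac{dt}t\Big)^{p/r}v(x)\,dw(x)\bigg)^{1/p},\\
\Ac_sF(x,t)=\av{F_t}{s,B(x,t)},\qquad \Mc_sF(x,t)=\sup_{B\ni x}\av{F_t}{s,B}.
\end{gather*}
The weighted Fefferman--Stein inequality states that
\begin{equation}\label{eq:FS}
\|\Mc_sF\|_{p,r,v}\lesssim\|F\|_{p,r,v}\qquad\text{if } s<\min\{p,r\}\text{ and }v\in A_{p/s}(w).
\end{equation}
See \cite{FS71,AJ} for Lebesgue measure. For a doubling measure, the case $p=r$ is the weighted maximal theorem \cite{Ca} integrated in $t$. The other cases follow from it by Rubio de Francia's theorem \cite[Theorem A.1$(a)$]{CMPA}.

\subsection{Elliptic operators}
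Let $A$ be a bounded measurable complex $n\times n$ matrix function with $\operatorname{Re}A\xi\cdot\bar\xi\ge c_0|\xi|^2$ a.e., for some $c_0>0$. Let $L_w$ be the maximal accretive operator on $L^2(w)$ defined by the form $\int A\nabla g\cdot\overline{\nabla h}\,dw$ on $H^1(w)$. The heat semigroup $e^{-sL_w}$ is analytic and contractive, and the Poisson semigroup is
\begin{equation}\label{eq:sub}
e^{-t\sqrt{L_w}}=\frac1{2\sqrt\pi}\int_0^\infty e^{-\tau t^2L_w}\,e^{-1/(4\tau)}\,\tau^{-3/2}\,d\tau .
\end{equation}

Given $f\in L^2(w)$, $m\in\N_0$, and $k\in\{0,1\}$, let $u_t$ denote one of
\begin{equation}\label{eq:u}
u_t=L_w^{m/2}e^{-t^2L_w}f\quad(\X=\hh),\qquad u_t=L_w^{m/2}e^{-t\sqrt{L_w}}f\quad(\X=\pp),
\end{equation}
and, with $\nabla^0$ the identity, set
\begin{equation}\label{eq:F}
F(y,t)=t^{m+k}|\nabla^ku_t(y)|.
\end{equation}
The vertical and conical square functions of $F$ are
\[
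\Big(\int_0^\infty F(x,t)^2\frac{dt}t\Big)^{1/2}\quad\text{and}\quad
\Big(\iint_{|x-y|<t}F(y,t)^2\frac{dw(y)\,dt}{t\,w(B(y,t))}\Big)^{1/2}.
\]
As in \cite{PA}, they are denoted by $\mathsf s^w_{m,\X}f(x)$ and $\Sc^w_{m,\X}f(x)$ when $k=0$, and by $\mathsf g^w_{m,\X}f(x)$ and $\mathrm G^w_{m,\X}f(x)$ when $k=1$. We omit $w$ when $w\equiv1$. The $L^p(v\,dw)$ norm of the vertical square function is $\|F\|_{p,2,v}$. By doubling, that of the conical one is comparable to $\|\Ac_2F\|_{p,2,v}$.

The $L^2$ functional calculus bounds $t^mu_t$ and $t^{m+2}L_wu_t$ in $L^2(w)$. Since $c_0\|\nabla u_t\|^2_{L^2(w)}\le\|L_wu_t\|_{L^2(w)}\|u_t\|_{L^2(w)}$, we have
\begin{equation}\label{eq:L2}
\sup_{t>0}\|F_t\|_{L^2(w)}\lesssim\|f\|_{L^2(w)}.
\end{equation}
Moreover $t\mapsto u_t$ is continuous in $H^1(w)$, so we may take $F$ jointly measurable.

\subsection{Off-diagonal estimates}
The Gaffney estimate \cite[Section 2]{CMR} says that, for closed sets $E_1,E_2$ and $g$ supported in $E_1$,
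\begin{equation}\label{eq:gaffney}
\|\one_{E_2}\sqrt s\,\nabla e^{-sL_w}g\|_{L^2(w)}\lesssim e^{-c\,d(E_1,E_2)^2/s}\|g\|_{L^2(w)}.
\end{equation}
It also holds for $L_w^*$, which is the operator associated with $A^*$.

Let $(p_-(L_w),p_+(L_w))$ and $(q_-(L_w),q_+(L_w))$ be the maximal open intervals of $L^p(w)$ estimates for $e^{-sL_w}$ and $\sqrt s\,\nabla e^{-sL_w}$ introduced in \cite{CMR}. Put
\[
\bar q=p_+(L_w)\ \text{ if }k=0,\qquad \bar q=q_+(L_w)\ \text{ if }k=1.
\]
We need only the following facts from \cite[Sections 3, 7, and 8]{CMR}. First, $\bar q>2$. Second, for $2<q<\bar q$ the family $s^{k/2}\nabla^ke^{-sL_w}$ satisfies $L^2(w)$--$L^q(w)$ off-diagonal estimates on balls. To state them, let $B$ be a ball of radius $r$, and put $\rho=r/\sqrt s$, $C_1=4B$, and $C_j=2^{j+1}B\setminus2^jB$ for $j\ge2$. There are $\theta,c>0$, independent of $B$ and $s$, such that every $h\in L^2(w)$ supported in $C_j$ satisfies
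\begin{equation}\label{eq:OD}
\av{s^{k/2}\nabla^ke^{-sL_w}h}{q,B}\lesssim 2^{j\theta}\max\{\rho,\rho^{-1}\}^\theta\,e_j\,\av{h}{2,2^{j+1}B},
\end{equation}
where $e_1=1$ and $e_j=e^{-c4^j\rho^2}$ for $j\ge2$.

We also use the conservation property, in the form
\begin{equation}\label{eq:cons}
\sum_{j\ge1}\nabla e^{-sL_w}\one_{C_j}=0\quad\text{in }L^2(B,dw).
\end{equation}
This is standard, and we include the argument. For $R\ge2r$ take a smooth cutoff $0\le\chi_R\le1$, equal to $1$ on $(R/r)B$ and supported in $(2R/r)B$, with $|\nabla\chi_R|\lesssim1/R$. If $g$ is supported in $B$ and $\|g\|_{L^2(w)}=1$, then \eqref{eq:gaffney} gives
\begin{align*}
\Big|\int(\chi_R-e^{-sL_w}\chi_R)\,\bar g\,dw\Big|
&=\Big|\int_0^s\!\!\int A\nabla\chi_R\cdot\overline{\nabla e^{-\tau L_w^*}g}\,dw\,d\tau\Big|\\
&\lesssim \frac{w((2R/r)B)^{1/2}}{R}\int_0^se^{-cR^2/\tau}\frac{d\tau}{\sqrt\tau}.
\end{align*}
Thus $e^{-sL_w}\chi_R\to1$ in $L^2(B,dw)$ as $R\to\infty$. By \eqref{eq:OD} and dominated convergence in $j$, the gradients $\sum_j\nabla e^{-sL_w}(\one_{C_j}\chi_R)$ converge in $L^2(B,dw)$ to the series in \eqref{eq:cons}. Since $L^2(B,dw)\subset L^1(B,dx)$, that series is the distributional gradient of $1$.

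\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $w\in A_2$, $v\in A_\infty(w)$, $m\in\N$, $K\in\N_0$, and $\X\in\{\hh,\pp\}$. With constants independent of $f\in L^2(w)$,
\begin{enumerate}
\item[$(a)$] $\|\Sc^w_{m,\X}f\|_{L^p(v\,dw)}\lesssim\|\mathsf s^w_{m,\X}f\|_{L^p(v\,dw)}$ for all $0<p<\infty$;
\item[$(b)$] $\|\mathrm G^w_{K,\X}f\|_{L^p(v\,dw)}\lesssim\|\mathsf g^w_{K,\X}f\|_{L^p(v\,dw)}$ for all $0<p<\infty$;
\item[$(c)$] $\|\mathsf s^w_{m,\X}f\|_{L^p(v\,dw)}\lesssim\|\Sc^w_{m,\X}f\|_{L^p(v\,dw)}$ for $p\in\Wc(0,p_+(L_w))$;
\item[$(d)$] $\|\mathsf g^w_{K,\X}f\|_{L^p(v\,dw)}\lesssim\|\mathrm G^w_{K,\X}f\|_{L^p(v\,dw)}$ for $p\in\Wc(0,q_+(L_w))$.
\end{enumerate}
Consequently, the two norms in $(c)$ are equivalent in the range stated there, and the same is true of $(d)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorems 3.1 and 3.2]{PA}. The ranges stated there are
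\[
\begin{array}{c|cccc}
 &(a)&(b)&(c)&(d)\\ \hline
\hh&\Wc(p_-,\infty)&\Wc(\tilde q,\infty)&\Wc(0,p_+)&\Wc(0,q_+)\\
\pp&\Wc(p_-,(p_+)^*_w)&\Wc(\tilde q,q_+)&\Wc(p_-,p_+)&\Wc(\tilde q,q_+)
\end{array}
\]
Here $r_w=\inf\{a:w\in A_a\}$, $\tilde q=\max\{r_w,q_-\}$, and $(p_+)_w^*$ is a Sobolev exponent of $p_+$.

The exponent $q_+$ in $(d)$ cannot be raised in general. For $w\equiv v\equiv1$ and $q_+(L)<p<\infty$, the operator $\mathrm G_{0,\hh}$ is bounded on $L^p$ and $\mathsf g_{0,\hh}$ is not \cite[Proposition 1.2 and Theorem 3.1]{AHM}.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

We begin with the mean value formula. This is the only step of the proof that distinguishes the two semigroups.

\begin{lemma}\label{lem:mean}
Let $u_t$ be as in \eqref{eq:u}. There are $\alpha\in[0,1]$ and a probability measure $\nu$ on $(0,\infty)$, depending only on $\X$, such that $\int\tau^a\,d\nu(\tau)<\infty$ for every $a\in\R$ and
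\begin{equation}\label{eq:mean}
u_t=\int_0^\infty e^{-\tau t^2L_w}\big(\alpha u_{t/2}+(1-\alpha)u_{3t/2}\big)\,d\nu(\tau),\qquad t>0.
\end{equation}
The integral converges in $H^1(w)$.
\end{lemma}

\begin{proof}
For the heat semigroup take $\alpha=1$ and $\nu=\delta_{3/4}$.

For the Poisson semigroup take $\alpha=1/2$. Let $\nu$ be the law of $\sum_{j\ge1}E_j/((2j-1)\pi)^2$, where the $E_j$ are independent exponential variables of mean one. By Euler's product,
\[
\int e^{-\tau z}\,d\nu(\tau)=\prod_{j\ge1}\Big(1+\frac z{(2j-1)^2\pi^2}\Big)^{-1}=\frac1{\cosh(\sqrt z/2)},\qquad z>-\pi^2.
\]
Taking $z=-1$ shows that the positive moments are finite. So are the negative ones, because for $a>0$
\[
\Gamma(a)\int\tau^{-a}\,d\nu(\tau)=\int_0^\infty\frac{z^{a-1}\,dz}{\cosh(\sqrt z/2)}<\infty.
\]
Now consider the identity
\[
e^{-t\sqrt z/2}=\frac1{\cosh(t\sqrt z/2)}\cdot\frac{1+e^{-t\sqrt z}}2,\qquad z\ge0.
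\]
By the choice of $\nu$ and the scalar form of \eqref{eq:sub}, the three functions in it are Laplace transforms of probability measures on $[0,\infty)$. The first measure is therefore the convolution of the other two. Integrating $e^{-sL_w}$ against it gives the same identity with $L_w$ in place of $z$. Applied to $u_{t/2}$, this is \eqref{eq:mean}. Convergence in $H^1(w)$ follows from $\|\nabla e^{-sL_w}\|_{L^2(w)\to L^2(w)}\lesssim s^{-1/2}$.
\end{proof}

Next we sum the off-diagonal estimates. It matters that $\kappa$ below does not depend on $N$.

\begin{lemma}\label{lem:smooth}
Let $k\in\{0,1\}$ and $2<q<\bar q$. There is $\kappa>0$ with the following property. For each $N\ge0$ there are $C,M>0$ such that, for all $h\in H^1(w)$, all $s>0$, and all balls $B$ of radius $r$,
\[
\av{\nabla^ke^{-sL_w}h}{q,B}\le C(\rho^\kappa+\rho^{-M})\sup_{\mu\ge1}\mu^{-N}\av{\nabla^kh}{2,\mu B},\qquad\rho=\frac r{\sqrt s}.
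\]
\end{lemma}

\begin{proof}
Call the supremum $\Sigma$. Put $h_j=\one_{C_j}h$ if $k=0$, and $h_j=\one_{C_j}(h-h_B)$ if $k=1$. In both cases $\nabla^ke^{-sL_w}h=\sum_j\nabla^ke^{-sL_w}h_j$ on $B$; for $k=1$ this uses \eqref{eq:cons}. With $B'=2^{j+1}B$, doubling and \eqref{eq:poincare} give
\[
\av{h-h_B}{2,B'}\le\Big(1+\Big(\frac{w(B')}{w(B)}\Big)^{1/2}\Big)\av{h-h_{B'}}{2,B'}\lesssim2^{j(n+1)}r\,\av{\nabla h}{2,B'}.
\]
Hence in both cases $\av{h_j}{2,2^{j+1}B}\lesssim2^{j(n+1+N)}r^k\,\Sigma$. Let $J=\theta+n+N+2$. Since $e_j\lesssim2^{-jJ}\max\{1,\rho^{-J}\}$, summing \eqref{eq:OD} in $j$ yields
\[
\av{\nabla^ke^{-sL_w}h}{q,B}\lesssim\rho^k\max\{\rho,\rho^{-1}\}^\theta\max\{1,\rho^{-J}\}\,\Sigma .
\]
Take $\kappa=\theta+1$ and $M=\theta+J$.
\end{proof}

The two lemmas give the pointwise estimate on which the theorem rests.

\begin{proposition}\label{prop:key}
Let $F$ be as in \eqref{eq:F} and $0<\varepsilon<2<q<\bar q$. With a constant independent of $x\in\R^n$ and $f\in L^2(w)$,
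\[
\int_0^\infty\av{F_t}{q,B(x,t)}^2\,\frac{dt}t\lesssim\int_0^\infty\sup_{\lambda\ge1}\av{F_t}{\varepsilon,B(x,\lambda t)}^2\,\frac{dt}t.
\]
\end{proposition}

\begin{proof}
Fix $x$ and write $\Phi_{r,N}(t)=\sup_{\lambda\ge1}\lambda^{-N}\av{F_t}{r,B(x,\lambda t)}$. Define $\eta\in(0,1)$ by $\frac12=\frac{1-\eta}q+\frac\eta\varepsilon$. With $\kappa$ from Lemma \ref{lem:smooth}, let $N=\kappa(1-\eta)/\eta$, so that $N=(1-\eta)(N+\kappa)$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\Phi_{2,N}\le\Phi_{q,N+\kappa}^{1-\eta}\,\Phi_{\varepsilon,0}^{\eta}.
\end{equation}

Apply $t^{m+k}\nabla^k$ to \eqref{eq:mean}. Then use Minkowski's inequality and Lemma \ref{lem:smooth} with $B=B(x,\lambda t)$ and $s=\tau t^2$, so that $\rho=\lambda/\sqrt\tau$. For $\lambda\ge1$ we obtain
\[
\av{F_t}{q,B(x,\lambda t)}\lesssim\lambda^\kappa\int_0^\infty(\tau^{-\kappa/2}+\tau^{M/2})\,d\nu(\tau)\ \sup_{\mu\ge1}\mu^{-N}\av{F_{t/2}+F_{3t/2}}{2,B(x,\mu\lambda t)}.
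\]
The integral is finite by Lemma \ref{lem:mean}. Multiplying by $\lambda^{-N-\kappa}$ and using doubling, we get
\begin{equation}\label{eq:step}
\Phi_{q,N+\kappa}(t)\lesssim\Phi_{2,N}(t/2)+\Phi_{2,N}(3t/2).
\end{equation}

It remains to absorb one side into the other. By \eqref{eq:L2} and doubling,
\[
\Phi_{2,N}(t)\le w(B(x,t))^{-1/2}\|F_t\|_{L^2(w)}\le C_{x,f}\max\{1,t^{-n}\}.
\]
For $R\ge1$ put $\omega(t)=\min\{(Rt)^{n+1},1,R/t\}$. Then $\omega\Phi_{2,N}\in L^2(dt/t)$, and $\omega(t/2)\approx\omega(t)\approx\omega(3t/2)$ uniformly in $R$. Taking norms in $L^2(dt/t)$, we deduce from \eqref{eq:step}, \eqref{eq:holder}, and H\"older's inequality that
\[
\|\omega\Phi_{q,N+\kappa}\|\lesssim\|\omega\Phi_{2,N}\|\le\|\omega\Phi_{q,N+\kappa}\|^{1-\eta}\,\|\Phi_{\varepsilon,0}\|^\eta .
\]
The first inequality shows that the left side is finite. Hence $\|\omega\Phi_{q,N+\kappa}\|\lesssim\|\Phi_{\varepsilon,0}\|$, uniformly in $R$, $x$, and $f$. Let $R\to\infty$ and note that $\av{F_t}{q,B(x,t)}\le\Phi_{q,N+\kappa}(t)$.
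\end{proof}

The last lemma does not involve the operator $L_w$.

\begin{lemma}\label{lem:dual}
Let $0<p<\infty$, $\max\{2,p\}<q<\infty$, and $v\in RH_{(q/p)'}(w)$. Every measurable $F\ge0$ on $\R^{n+1}_+$ satisfies $\|F\|_{p,2,v}\lesssim\|\Ac_qF\|_{p,2,v}$.
\end{lemma}

\begin{proof}
Choose $0<\varepsilon<\min\{2,p\}$ with $v\in A_{p/\varepsilon}(w)$. Set $a=p/\varepsilon$, $b=q/\varepsilon$, $d=2/\varepsilon$, and $\sigma=v^{1-a'}$. Then $b'<\min\{a',d'\}$. With $\gamma=a'/b'$ and $\ell=(q/p)'$ we have $\gamma-1=(a'-1)/\ell$, and so $\sigma^{1-\gamma'}=v^\ell$. Therefore
\[
\sigma_B\big((\sigma^{1-\gamma'})_B\big)^{\gamma-1}=(v^{1-a'})_B\,\av{v}{\ell,B}^{a'-1}\lesssim(v^{1-a'})_B\,(v_B)^{a'-1}\lesssim1,
\]
that is, $\sigma\in A_{a'/b'}(w)$. Let $G\ge0$ with $\|G\|_{a',d',\sigma}\le1$. By \eqref{eq:fubini}, H\"older's inequality (first on $B(x,t)$, then in $t$ and $x$), and \eqref{eq:FS},
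\begin{align*}
\iint F^\varepsilon G\,dw\frac{dt}t&\lesssim\iint(\Ac_qF)^\varepsilon\,\Mc_{b'}G\,dw\frac{dt}t\\
&\le\|(\Ac_qF)^\varepsilon\|_{a,d,v}\,\|\Mc_{b'}G\|_{a',d',\sigma}\lesssim\|\Ac_qF\|_{p,2,v}^\varepsilon .
\end{align*}
The supremum of the left side over $G$ is $\|F^\varepsilon\|_{a,d,v}=\|F\|_{p,2,v}^\varepsilon$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be as in \eqref{eq:F}, with $k=0$ for parts $(a)$ and $(c)$, and with $k=1$ and $m=K$ for parts $(b)$ and $(d)$. Fix $0<p<\infty$ and choose $0<\varepsilon<\min\{2,p\}$ with $v\in A_{p/\varepsilon}(w)$.

For $\lambda\ge1$, apply \eqref{eq:fubini} to $\one_{B(x,\lambda t)}F_t^\varepsilon$ and use $\Ac_\varepsilon F\le\Ac_2F$. This gives
\[
\int_{B(x,\lambda t)}F_t^\varepsilon\,dw\lesssim\int_{B(x,2\lambda t)}\Ac_2F(z,t)^\varepsilon\,dw(z).
\]
Thus $\sup_{\lambda\ge1}\av{F_t}{\varepsilon,B(x,\lambda t)}$ is at most a constant times $\Mc_\varepsilon(\Ac_2F)(x,t)$. It is also at most $\Mc_\varepsilon F(x,t)$. Proposition \ref{prop:key} and \eqref{eq:FS} now yield
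\begin{equation}\label{eq:both}
\|\Ac_qF\|_{p,2,v}\lesssim\min\big\{\|F\|_{p,2,v},\ \|\Ac_2F\|_{p,2,v}\big\},\qquad2<q<\bar q.
\end{equation}

Since $\Ac_2F\le\Ac_qF$, we get $\|\Ac_2F\|_{p,2,v}\lesssim\|F\|_{p,2,v}$. This proves $(a)$ and $(b)$.

If $p\in\Wc(0,\bar q)$, the self-improvement of the reverse H\"older condition provides $q$ with $\max\{2,p\}<q<\bar q$ and $v\in RH_{(q/p)'}(w)$. When $\bar q=\infty$, any sufficiently large $q$ will do. Lemma \ref{lem:dual} and \eqref{eq:both} give
\[
\|F\|_{p,2,v}\lesssim\|\Ac_qF\|_{p,2,v}\lesssim\|\Ac_2F\|_{p,2,v},
\]
which proves $(c)$ and $(d)$.
\end{proof}

Theorem \ref{thm:intro} is the case $w\equiv1$.

\section{Unweighted estimates for degenerate operators}\label{sec:unw}

\begin{corollary}
Let $w\in A_2$. With $L^p(\R^n,dx)$ in place of $L^p(v\,dw)$, parts $(a)$ and $(b)$ of Theorem \ref{thm:main} hold for all $0<p<\infty$, part $(c)$ holds for $0<p<p_+(L_w)/r_w$, and part $(d)$ holds for $0<p<q_+(L_w)/r_w$.
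\end{corollary}

\begin{proof}
Take $v=w^{-1}$. By the definitions, $w^{-1}\in RH_{a'}(w)$ exactly when $w\in A_a$, and this holds for all $a>r_w$. Hence $v\in A_\infty(w)$ and $(0,\bar q/r_w)\subset\Wc(0,\bar q)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} K.F. Andersen and R.T. John, \emph{Weighted inequalities for vector-valued maximal functions and singular integrals}, Studia Math. 69 (1980/81), 19--31.

\bibitem{Au} P. Auscher, \emph{On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\R^n$ and related estimates}, Mem. Amer. Math. Soc. 186 (2007), no. 871.

\bibitem{ACDH} P. Auscher, T. Coulhon, X.T. Duong, and S. Hofmann, \emph{Riesz transform on manifolds and heat kernel regularity}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 911--957.

\bibitem{AHM} P. Auscher, S. Hofmann, and J.M. Martell, \emph{Vertical versus conical square functions}, Trans. Amer. Math. Soc. 364 (2012), 5469--5489.

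\bibitem{BCF} F. Bernicot, T. Coulhon, and D. Frey, \emph{Gaussian heat kernel bounds through elliptic Moser iteration}, J. Math. Pures Appl. 106 (2016), 995--1037.

\bibitem{BPY} P. Biane, J. Pitman, and M. Yor, \emph{Probability laws related to the Jacobi theta and Riemann zeta functions, and Brownian excursions}, Bull. Amer. Math. Soc. 38 (2001), 435--465.

\bibitem{BBD} H.-Q. Bui, T.A. Bui, and X.T. Duong, \emph{Weighted Besov and Triebel--Lizorkin spaces associated to operators}, arXiv:1809.02795.

\bibitem{Ca} A.P. Calder\'on, \emph{Inequalities for the maximal function relative to a metric}, Studia Math. 57 (1976), 297--306.

\bibitem{CMPA} L. Chen, J.M. Martell, and C. Prisuelos-Arribas, \emph{Conical square functions for degenerate elliptic operators}, Adv. Calc. Var. 13 (2020), 75--113.

\bibitem{CMR} D. Cruz-Uribe, J.M. Martell, and C. Rios, \emph{On the Kato problem and extensions for degenerate elliptic operators}, Anal. PDE 11 (2018), 609--660.

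\bibitem{CMN} D. Cruz-Uribe, K. Moen, and H.V. Nguyen, \emph{The boundedness of multilinear Calder\'on--Zygmund operators on weighted and variable Hardy spaces}, Publ. Mat. 63 (2019), 679--713.

\bibitem{FKS} E.B. Fabes, C.E. Kenig, and R.P. Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations 7 (1982), 77--116.

\bibitem{FS71} C. Fefferman and E.M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.

\bibitem{FS72} C. Fefferman and E.M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem{GK} L. Grafakos and N. Kalton, \emph{Multilinear Calder\'on--Zygmund operators on Hardy spaces}, Collect. Math. 52 (2001), 169--179.

\bibitem{Pe} J. Peetre, \emph{On spaces of Triebel--Lizorkin type}, Ark. Mat. 13 (1975), 123--130.

\bibitem{PA} C. Prisuelos-Arribas, \emph{Vertical square functions and other operators associated with an elliptic operator}, arXiv:1805.04853 (2018).

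\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\end{thebibliography}

\end{document}
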